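\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\M{{\cal M}}\def\N{{\cal N}}\def\EE{{\cal E}}\def\HH{{\cal H}}\def\LL{{\cal L}}
\def\II{{\cal I}}\def\SS{{\cal S}}\def\GG{{\cal G}}\def\AA{{\cal A}}\def\FF{{\cal F}}
\def\p{\partial}\def\e{\varepsilon}\def\f{\varphi}\def\rr{\varrho}\def\g{\gamma}
\def\Ric{{\rm Ricci}}
\newcommand\Proof{\noindent\underline{Proof}\quad}
\newcommand\ProofOf[1]{\noindent\underline{Proof of #1}\quad}
\newcommand\fin{$\;\diamond$\par\medskip}

\begin{document}

\title{\bf Explosion and Poisson Boundary\\ of Curvature Diffusions}
\author{Claude}
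\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on a Lorentz manifold satisfying the weak energy condition, the energy diffusion of Franchi and Le Jan can explode inside the space-time if and only if the manifold is not Einstein. The explosion occurs along a null direction of positive Ricci curvature, and this direction carries all the asymptotic information. We give an integral test for other functions of the energy, and prove that explosion is almost sure in G\"odel's universe. In Einstein-de Sitter-like manifolds, we determine the Poisson boundary of the $R$-diffusion, of the energy diffusion and of the sectional diffusion.
\end{abstract}

\tableofcontents

\section{Introduction}

Dudley's diffusion [Du] on the phase space of special relativity was carried over to Lorentz manifolds by Franchi and Le Jan [F-LJ1]. In [F-LJ2] they let the curvature govern the noise. This produced the $R$-diffusion, the energy diffusion (or $\EE$-diffusion), its variants with diffusivity $\psi(\EE)$, and the sectional diffusion. They studied the asymptotics of the first two in the Einstein-de Sitter-like manifolds, whose expansion factor is $t^c$. There, for $c>1/2$, the $R$-diffusion comes to rest and its space component converges ([F-LJ2], Propositions 5.2.1 and 5.2.3). The $\EE$-diffusion either explodes or comes to rest, each with positive probability ([F-LJ2], Lemma 5.3.1 and Proposition 5.3.2).

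Bailleul and Franchi [B-F] then gave general sufficient conditions for non-explosion. They noted that their criterion for G\"odel's universe does not cover the $\EE$-diffusion. For the basic diffusion, whose diffusivity is constant, Bailleul [B2] gave sufficient conditions for explosion, and Angst [A] described the asymptotics in Robertson-Walker manifolds. Its Poisson boundary was found by Bailleul [B1] in Minkowski space, and by Angst and Tardif [A-T2] in constant curvature and in expanding Robertson-Walker manifolds. To our knowledge, explosion of the $\EE$-diffusion had been established only in the above examples, and the Poisson boundary of the diffusions with variable, curvature-dependent diffusivity had not been determined.

We call \underline{inner explosion} the event that the path stops at a point of the space-time. Our first two results need no symmetry, causality or completeness assumption.

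\smallskip\noindent
- Under the weak energy condition, inner explosion of the $\EE$-diffusion is possible if and only if the manifold is not Einstein. For a diffusivity $\psi(\EE)$, the dividing condition is $\int^\infty dv/\psi(v^2)<\infty$, so that the critical power of the energy is $1/2$ (Theorem \ref{th.A}). The sectional diffusion has no inner explosion (Proposition \ref{pr.sec}).

\smallskip\noindent
- At an inner explosion, the $\EE$-diffusion converges to a null direction along which the Ricci curvature is positive. This limit has an absolutely continuous law, and it determines the limit of every bounded harmonic function (Theorem \ref{th.B}). In G\"odel's universe explosion is almost sure, and the Poisson boundary is the bundle of null directions (Corollary \ref{co.Godel}).

\smallskip\noindent
- In Einstein-de Sitter-like manifolds we find the whole Poisson boundary of the three curvature diffusions, for every exponent $c$ at which they are non-degenerate. The paths which do not explode retain their limiting position if $c>1/2$, their limiting momentum if $c<1/2$, and nothing if $c=1/2$. For $c>1/2$ we also obtain the exact rate at which they come to rest (Theorem \ref{th.C}).

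\smallskip
The non-explosion half of the integral test uses the regularity assumption $v\psi'(v)=O(\psi(v))$. We do not know whether it can be dropped. It plays no role in the other results.

\section{Notation and preliminary facts}

\subsection{$\Xi$-diffusions and harmonic functions}

Let $(\M,g)$ be a smooth, connected, oriented and time-oriented Lorentz manifold, of dimension $1+d\ge3$ and signature $(+,-,\ldots,-)$. We write $z=(\xi,u)$ for a point of the future unit tangent bundle $T^1\M$, $\mu$ for the Liouville measure, and $\LL^0$ for the generator of the geodesic flow. The symbols $\nabla$, ${\rm div}$, $\Delta$ refer to the hyperbolic metric of the fibres. The energy-momentum tensor is $T=\Ric-\frac12Rg$, and the energy is $\EE(z)=T_\xi(u,u)$. The \underline{weak energy condition} means $\EE\ge0$.

For a smooth function $\Xi\ge0$ on $T^1\M$, the $\Xi$-diffusion $(z_s)_{s<\zeta}$ is the minimal diffusion with generator
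$$\HH=\LL^0+\LL^v,\qquad \LL^v={\textstyle\frac12}\,{\rm div}(\Xi\,\nabla)$$
([F-LJ2], Proposition 3.2.1). The formal adjoint in $L^2(\mu)$ is $\HH^*=-\LL^0+\LL^v$. Fix $\rr>0$. The $\EE$-diffusion corresponds to $\Xi=\rr^2\EE$, and the $R$-diffusion to $\Xi=-\rr^2R$.

A functional of the path is \underline{invariant} if it is unchanged by the time shifts $s<\zeta$. A \underline{harmonic} function is a bounded $C^2$ solution of $\HH h=0$. For such $h$, the limit of $h(z_s)$ as $s\uparrow\zeta$ exists almost surely, and has mean $h(z_0)$. We use three classical facts (see [I-W] for the first two).

\smallskip\noindent
(F1) On $\{\Xi>0\}$ the vertical fields and their iterated brackets with $\LL^0$ span the tangent space. By H\"ormander's theorem, the diffusion killed on leaving $\{\Xi>0\}$ has absolutely continuous transition laws. If $\Xi>0$ everywhere, then $z\mapsto\E_z[Z]$ is harmonic for every bounded invariant $Z$.

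\smallskip\noindent
(F2) Consider a compact path in $\{\Xi>0\}$ made of lifts of timelike curves and of arcs inside fibres. By the Stroock-Varadhan support theorem, the diffusion follows it arbitrarily closely with positive probability, up to parametrization.

\smallskip\noindent
(F3) For an invariant event $\AA$, almost surely $\P_{z_s}(\AA)\to1_\AA$ as $s\uparrow\zeta$ (L\'evy's $0$-$1$ law).

\smallskip
We say that the \underline{Poisson boundary} is a manifold $\mathfrak B$ if there is a $\mathfrak B$-valued invariant variable $\Lambda$ such that $F\mapsto\E_\cdot[F(\Lambda)]$ is an isometric bijection from $L^\infty(\mathfrak B)$ onto the space of harmonic functions. By (F1), when $\Xi>0$ it suffices to check two properties. First, the limit of every harmonic function along the path is a fixed function of $\Lambda$. Second, a Borel subset of $\mathfrak B$ is Lebesgue-null if and only if $\Lambda$ avoids it $\P_z$-almost surely for every $z$.

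\subsection{Boxes and inner explosion}

A \underline{box} is a relatively compact open subset $U$ of a chart whose first coordinate $t$ has a future timelike gradient. We fix on the chart an orthonormal frame $(e_0,\ldots,e_d)$ with $e_0$ along this gradient, and set $\g=g(u,e_0)\ge1$. Above $U$ we have
$$\LL^0t\asymp\g,\qquad|\LL^0\g|\le C\g^2,\qquad|\EE|\le C\g^2,$$
and the coordinates of $u$ are $O(\g)$. Throughout, $C$ denotes a constant which may change from line to line. Let $\tau_U\le\zeta$ be the exit time of $\xi_s$ from $U$. Since $t$ is bounded on $U$,
\begin{equation}\label{f.time}
\int_0^{\tau_U}\g_s\,ds\le C.
\end{equation}
Inner explosion is the invariant event
$$\II=\{\xi_s\hbox{ converges in }\M\hbox{ as }s\uparrow\zeta\}.$$
By (\ref{f.time}), if the path stays in $U$ until $\zeta$, then $\zeta<\infty$, $\II$ occurs, and $\g_s\to\infty$. Conversely, on $\II$ the path stays, from some rational time on, in one box of a fixed countable cover of $\M$.

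In a fibre, the linear functions $l_a=g(a,u)$ satisfy $\Delta l_a=d\,l_a$ and $\nabla l_a\cdot\nabla l_b=l_al_b-g(a,b)$. Hence, above a box,
\begin{equation}\label{f.vert}
\begin{gathered}
\Delta\g=d\g,\qquad|\nabla\g|^2=\g^2-1,\qquad\Delta\EE=2(d+1)\EE-2\,{\rm Tr}\,T,\\
\nabla\EE\cdot\nabla\g=2\g\EE-2T(u,e_0)=2\g\EE+O(\g).
\end{gathered}
\end{equation}

\subsection{Null directions}

Assume the weak energy condition. Let $\N$ be the bundle of future null directions, which has dimension $2d$. We attach it to $T^1\M$ as the boundary at infinity of the fibres. For null $\ell$ we have $\Ric(\ell,\ell)=T(\ell,\ell)\ge0$. Set
$$\N^+=\{(\xi,[\ell])\in\N\;|\;\Ric(\ell,\ell)>0\},$$
and let $\M^+$ be the projection of $\N^+$ on $\M$. A quadratic form vanishing on the null cone is a multiple of $g$. Thus $\M^+$ is the open set where $\Ric$ is not proportional to $g$, and it is empty exactly when $\M$ is Einstein. Above a box, $\EE/\g^2$ extends continuously to $\N$, where it is positive exactly on $\N^+$.

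Fix $\lambda_0=(\xi_0,[\ell_0])\in\N^+$. Centre the chart at $\xi_0$, and rotate the frame so that $\ell_0$ is along $e_0+e_d$. We use half-space coordinates $(\theta,y)\in\R^{d-1}\times\,]0,\infty[$ in the fibres:
$$u=\frac1{2y}\Big[(1+|\theta|^2+y^2)\,e_0+2\sum_{i=1}^{d-1}\theta^ie_i+(1-|\theta|^2-y^2)\,e_d\Big].$$
Put $X=(\xi,\theta)\in\R^{2d}$. A \underline{cap} centred at $\lambda_0$ is a set $D=\{|X|<\delta,\ 0<y<\delta'\}$ with $\delta,\delta'$ small. Its \underline{base} is the open subset $\{|X|<\delta,\ y=0\}$ of $\N^+$. In $D$,
\begin{equation}\label{f.cap}
\begin{gathered}
\EE=y^{-2}\,\Phi(X,y),\qquad\LL^0=y^{-1}\big(b_0(X,y)\cdot\p_X+a_0(X,y)\,y\p_y\big),\\
\Delta=y^2(\p_y^2+\Delta_\theta)-(d-2)\,y\p_y,
\end{gathered}
\end{equation}
where $\Phi,a_0,b_0$ are smooth on the closure of $D$ (including $y=0$), and $\Phi>0$ there. Indeed, in the moving frame $\LL^0=\sum_ju^j(e_j+K_j)$, where the $K_j(\xi)$ are Killing fields of the hyperbolic space, given by the connection form. These fields are polynomial in $(\theta,y)$ and tangent to $\{y=0\}$, and the $yu^j$ are polynomials.

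\subsection{A lemma on tail $\sigma$-fields}

The next lemma will identify all our boundaries. When the maps $\f_\tau$ are translations, it is a form of the d\'evissage theorem of Angst and Tardif [A-T1]. Here no symmetry is required.

\begin{lem}\label{le.tail}
Let $\omega$ be a random variable, and $(\FF^\tau)_{\tau\ge0}$ a decreasing family of sub-$\sigma$-fields of $\sigma(\omega)$ with trivial intersection. Let $\f_\tau$, $0\le\tau\le\infty$, be $C^1$ diffeomorphisms of $\R^n$ depending measurably on $\omega$, such that $\f_\tau\circ\f_\infty^{-1}$ is $\FF^\tau$-measurable. Let $X_0$ be independent of $\omega$, with a positive density, and set $X_\tau=\f_\tau(X_0)$.

Then the law of $(X_\infty,\omega)$ is equivalent to ${\rm Leb}\otimes{\rm law}(\omega)$. Moreover, a bounded variable $Z$ which is measurable with respect to $\sigma(X_{\tau'};\tau'\ge\tau)\vee\FF^\tau$ for every finite $\tau$ is almost surely a function of $X_\infty$.
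\end{lem}
\Proof Given $\omega$, the variable $X_\infty$ has a positive density, whence the first claim. We may therefore pass to an equivalent probability under which $X_\infty$ is independent of $\omega$, and $\omega$ keeps its law. For bounded $f_1,f_2$ we then have, in $L^2$,
$$\E\big[f_1(X_\infty)f_2(\omega)\,\big|\,\sigma(X_\infty)\vee\FF^\tau\big]=f_1(X_\infty)\,\E[f_2(\omega)\,|\,\FF^\tau]\longrightarrow f_1(X_\infty)\,\E[f_2(\omega)].$$
By density, $\E[Z\,|\,\sigma(X_\infty)\vee\FF^\tau]\to\E[Z\,|\,X_\infty]$. The left side equals $Z$, since $X_{\tau'}=\f_{\tau'}\circ\f_\infty^{-1}(X_\infty)$. \fin

\section{Inner explosion on an arbitrary Lorentz manifold}\label{sec.expl}

\subsection{The criterion}

\begin{theo}\label{th.A}
Assume the weak energy condition. Let $\Xi=\psi(\EE)$, where $\psi$ is smooth, non-negative and non-decreasing on $[0,\infty[$, and positive on $]0,\infty[$. Set ${\cal O}=\{z\;|\;\xi\in\M^+,\ \EE(z)>0\}$.

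$(i)$ Suppose $\int_1^\infty dv/\psi(v^2)<\infty$. Then $\P_z(\II)>0$ if and only if the diffusion started at $z$ visits ${\cal O}$ with positive probability. In particular, $\P_z(\II)>0$ for some $z$ if and only if $\M$ is not Einstein. If $\Xi>0$ everywhere, then $\P_{(\xi,u)}(\II)>0$ if and only if the chronological future of $\xi$ meets $\M^+$.

$(ii)$ Suppose $\int_1^\infty dv/\psi(v^2)=\infty$ and $v\psi'(v)=O(\psi(v))$ as $v\to\infty$. Then $\P_z(\II)=0$ for every $z$.
\end{theo}

The $\EE$-diffusion falls under $(i)$. If $\psi(v)=\rr^2v^\beta$ for large $v$, inner explosion is possible exactly when $\beta>1/2$ and $\M$ is not Einstein.

The proof rests on two Lyapunov functions. The first is a function of $\g$, a quantity already used for this purpose in [B-F].

\begin{lem}\label{le.non}
Let $U$ be a box, and $\chi$ a positive non-decreasing $C^1$ function with $\int_1^\infty dv/\chi(v)=\infty$. Let $\sigma\le\tau_U$ be a stopping time before which $\psi(\EE)+(1+\EE)\psi'(\EE)\le\chi(\g)$. Then $\g_s$ is almost surely bounded on $[0,\sigma[$.
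\end{lem}
\Proof The function $F(\g)=\int_1^\g dv/(v+\chi(v))$ is concave. It is also unbounded. This is clear if $\chi(v)\ge v$ for all large $v$. Otherwise there are arbitrarily large $v$ with $\chi(v)<v$, and for them $F(v)-F(v/2)\ge1/4$. By (\ref{f.vert}), before $\sigma$,
$$\HH F(\g)\le C\g F'(\g)\big[\g+\psi(\EE)+(1+\EE)\psi'(\EE)\big]\le C\g.$$
By (\ref{f.time}), the probability that $\g_s$ reaches a large level $n$ before $\sigma$ is at most $(F(\g_0)+C)/F(n)$, which tends to $0$. \fin

Taking $\chi$ constant, and $\sigma$ the first time at which $\EE$ exceeds a given level, we find that, for any $\psi$,
\begin{equation}\label{f.unb}
\limsup_{s\uparrow\zeta}\EE(z_s)=\infty\quad\hbox{almost surely on }\II.
\end{equation}

\begin{lem}\label{le.trap}
Suppose $\int_1^\infty dv/\psi(v^2)<\infty$. Every $\lambda_0\in\N^+$ is the centre of arbitrarily small caps $D$ such that
$$\P_z(z_s\in D\hbox{ for all }s<\zeta)\longrightarrow1\quad\hbox{as }z\to\lambda_0.$$
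\end{lem}
\Proof Fix a small $\delta$. By (\ref{f.cap}) we have $\EE\asymp y^{-2}$, $|\LL^0\EE|\le C\EE/y$ and $|\nabla\EE|^2=4\EE^2(1+O(y))$. With (\ref{f.vert}), this gives for each real $b$
$$\Delta\EE^b=\EE^b\,\big[2b(2b+d-1)+O(y)\big].$$
Put $\Psi=\psi(\EE)+\EE\psi'(\EE)$ and $Q(v)=\int_v^\infty dw/(\sqrt w\,\psi(w))$, which is finite. Since $\psi'\ge0$ and $d\ge2$, there is $\kappa>0$ such that, for small $y$,
\begin{align*}
\LL^vQ(\EE)&=-\Delta\sqrt\EE=-(d+O(y))\sqrt\EE\le-\kappa/y,\\
\LL^v\EE^{-1/4}&={\textstyle\frac12}\,\psi(\EE)\,\Delta\EE^{-1/4}-{\textstyle\frac18}\,\psi'(\EE)\,\EE^{-5/4}|\nabla\EE|^2\le-\kappa\,\Psi\sqrt y.
\end{align*}
As $\psi$ is monotone and the integral converges, $v/\psi(v^2)\to0$. Hence, as $y\to0$,
$$|\LL^0Q(\EE)|\le\frac{C\sqrt\EE}{y\,\psi(\EE)}=o(1/y),\qquad|\LL^0\EE^{-1/4}|=o(1/y).$$
Finally, (\ref{f.cap}) gives $|\HH|X|^2|\le C/y+C\Psi y^2$. Choosing $K$ large and then $\delta'$ small, we see that
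$$f=|X|^2+K\big(Q(\EE)+\EE^{-1/4}\big)$$
satisfies $\HH f\le0$ in $D$. This positive function is bounded below by some $m>0$ on $\{|X|=\delta\}\cup\{y=\delta'\}$. So the probability of leaving $D$ before $\zeta$ is at most $f(z)/m$, and $f(z)\to0$ as $z\to\lambda_0$. \fin

\ProofOf{Theorem \ref{th.A}} For $(ii)$, apply Lemma \ref{le.non} with $\sigma=\tau_U$ and $\chi(\g)=C\psi(C\g^2)$, for a large $C$. It shows that the path cannot stay in a box until $\zeta$.

We turn to $(i)$. Outside ${\cal O}$, either $\EE=0$ or $\EE={\rm Tr}\,T/(d+1)$. So $\EE$ is bounded above a box outside ${\cal O}$, and by (\ref{f.unb}) the path visits ${\cal O}$ almost surely on $\II$.

Conversely, by the Markov property it suffices to show that $\P_z(\II)>0$ for $z=(\xi,u)\in{\cal O}$. Choose a unit vector $n\perp u$ maximizing $a_+=T(u+n,u+n)$, and set $a_-=T(u-n,u-n)$. Then $a_+>0$ and $0\le a_-\le a_+$. Along the ray $u_r=u\cosh r+n\sinh r$, $r\ge0$, we have
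$$4\big(\EE(\xi,u_r)-\EE(\xi,u)\big)=a_+(e^{2r}-1)+a_-(e^{-2r}-1)\ge0.$$
Thus the ray stays in $\{\Xi>0\}$, and it tends to $\lambda_0=(\xi,[u+n])\in\N^+$. By (F2), the diffusion comes arbitrarily close to $\lambda_0$ with positive probability. By Lemma \ref{le.trap}, it then stays in a cap until $\zeta$ with positive probability, which implies $\II$.

The set ${\cal O}$ is non-empty if and only if $\M^+$ is. The last assertion follows from (F2) and the fact that the paths are timelike. \fin

\subsection{The sectional diffusion}

When timelike sectional curvatures are non-negative, the sectional diffusion has the generator ([F-LJ2], Proposition 6.1.5)
$$\HH_{curv}=\LL^0+\frac{\rr^2}2\Big(u^nR_n^k\,\frac\p{\p u^k}-u^pu^q\,{\cal R}_p{}^k{}_q{}^l\,\frac{\p^2}{\p u^k\p u^l}\Big),$$
where $(R_n^k)$ and $({\cal R}_p{}^k{}_q{}^l)$ are the Ricci and curvature tensors in a chart.

\begin{prop}\label{pr.sec}
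For the sectional diffusion, $\P_z(\II)=0$ for every $z$.
\end{prop}
\Proof Since $\g$ is linear in $u$, above a box $\HH_{curv}\g=\LL^0\g+\frac{\rr^2}2\Ric(u,e_0)\le C\g^2$. Hence $\HH_{curv}\log\g\le C\g$, and we conclude as in Lemma \ref{le.non}. \fin

\section{The $\EE$-diffusion at its explosion time}\label{sec.fine}

In this section the weak energy condition holds and $\Xi=\rr^2\EE$.

\subsection{The terminal null direction}

\begin{theo}\label{th.B}
$(i)$ For every $z$, $\P_z$-almost surely on $\II$, $z_s$ converges as $s\uparrow\zeta$ to a point $\Lambda$ of $\N^+$.

$(ii)$ A Borel set $B\subset\N^+$ is Lebesgue-null if and only if $\P_z(\II,\,\Lambda\in B)=0$ for every $z$.

$(iii)$ For every harmonic $h$ there is a bounded Borel function $F$ on $\N^+$ such that, for every $z$, $h(z_s)\to F(\Lambda)$ $\P_z$-almost surely on $\II$.

$(iv)$ As $z$ tends to a point of $\N^+$, the law of $\rr^2\EE(z)\,\zeta$ under $\P_z$ converges to that of $1/(2\Gamma)$, where $\Gamma$ is a Gamma variable of parameter $(d+1)/2$.
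\end{theo}

We first show that the path cannot explode towards $\N\setminus\N^+$, and then analyse it inside a cap. Both steps use an absolutely continuous initial law. The following lemma removes this restriction.

\begin{lem}\label{le.ae}
Let $\AA\subset\II$ be an event which, with each of its paths, contains the shifts of this path by times $s<\zeta$. If $\P_z(\AA)=0$ for $\mu$-almost every $z$, then $\P_z(\AA)=0$ for every $z$.
\end{lem}
\Proof Suppose $\EE(z)>0$, and let $\sigma\le\zeta$ be the exit time from $\{\EE>0\}$. Then
$$\P_z(\AA)\le\P_z(\sigma\le s)+\E_z\big[\P_{z_s}(\AA)\,;\,s<\sigma\big].$$
The last term vanishes by (F1), and the first tends to $0$ with $s$. For a general $z$, by (\ref{f.unb}) there is almost surely on $\II$ a rational $s<\zeta$ with $\EE(z_s)>0$, and the Markov property applies. \fin

\subsection{Directions of zero Ricci curvature are avoided}

\begin{lem}\label{le.green}
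Let $U$ be a box, and $\nu$ a smooth probability density with compact support in $T^1U$. There is $C$ such that, for every Borel $\phi\ge0$,
$$\E_{\nu\mu}\int_0^{\tau_U}\phi(z_s)\,ds\le C\int_{T^1U}\phi\;\g^{-(d+1)}\,d\mu.$$
\end{lem}
\Proof By (\ref{f.vert}) and $\EE=O(\g^2)$,
$$\LL^v\g^{-b}={\textstyle\frac{\rr^2}2}\,\g^{-b}\big[b(b-d-1)\,\EE+O(1)\big].$$
The main term vanishes for $b=d+1$. Moreover $|\LL^0\log\g|\le C\g$ and $\LL^0t\asymp\g$. So for large $K$ the function $G=e^{Kt}\g^{-(d+1)}$ satisfies $\HH^*G\le-G$ above $U$.

Let $\Omega$ be a smooth relatively compact open subset of $T^1U$ containing the support of $\nu$. Let $\HH_\e=\HH+\e\Delta_*$, where $\Delta_*$ is a $\mu$-symmetric elliptic diffusion operator. For small $\e$, $\HH_\e^*G\le-G/2$ on $\Omega$. Start the $\HH_\e$-diffusion from $\nu\mu$ and kill it on leaving $\Omega$. Its mean occupation density $m_\e$ solves $\HH_\e^*m_\e=-\nu$ in $\Omega$, with zero boundary values. The maximum principle gives $m_\e\le2\sup(\nu/G)\,G$.

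As $\e\to0$ these diffusions, localized near $\overline\Omega$, converge in law to the $\EE$-diffusion, because the coefficients converge and the limiting martingale problem is well posed. For continuous $\phi\ge0$, the integral of $\phi$ up to the exit time from the open set $\Omega$ is a lower semicontinuous functional of the path. The bound therefore passes to the limit. It remains to let $\Omega$ increase to $T^1U$. \fin

\begin{lem}\label{le.cluster}
For every $z$, $\P_z$-almost surely on $\II$, the path has a cluster point in $\N^+$ as $s\uparrow\zeta$.
\end{lem}
\Proof Let $\AA$ be the event that the path stays in a box $U$ until $\zeta$ and that $\EE/\g^2\to0$ along it. By Lemma \ref{le.ae} and the Markov property, it suffices to prove $\P_{\nu\mu}(\AA)=0$ for every $\nu$ as above.

Take a smooth function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty[$. Set $F_n=\chi(2^{-n}\g)$ and $S_n=\{2^n\le\g\le2^{n+1}\}\subset T^1U$. By (\ref{f.vert}),
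$$|\HH F_n|+\Xi\,|\nabla F_n|^2\le C\,(\EE+\g)\,1_{S_n},\qquad\mu(S_n)\le C\,2^{n(d-1)}.$$
For $\eta>0$ put $S_n^\eta=S_n\cap\{\EE\le\eta\g^2\}$. Lemma \ref{le.green} yields
$$\E_{\nu\mu}\int_0^{\tau_U}(\EE+\g)\,1_{S_n^\eta}(z_s)\,ds\le C\,(\eta+2^{-n}).$$
Hence the stochastic integral $Y_n=\int_0^{\tau_U}1_{S_n^\eta}(z_s)\,dF_n(z_s)$ satisfies
$$\E_{\nu\mu}|Y_n|\le C(\eta+2^{-n})+C(\eta+2^{-n})^{1/2}.$$
On $\AA$, for all large $n$, the path meets $S_n$ only within $S_n^\eta$, while $F_n(z_s)$ goes from $0$ to $1$. So $Y_n=1$ for large $n$. By Fatou's lemma, $\P_{\nu\mu}(\AA)\le C(\eta+\sqrt\eta)$, and $\eta$ is arbitrary. \fin

\subsection{The diffusion inside a cap}

Let $D$ be a cap as in Lemma \ref{le.trap}. Set $r=-\log y$, and use the clock $d\tau=\Xi\,ds$. The generator becomes $\frac12\Delta+\frac12\nabla\log\EE\cdot\nabla+\Xi^{-1}\LL^0$. By (\ref{f.cap}), until it leaves $D$ the process solves
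\begin{equation}\label{f.model}
dr=dw+\Big(\frac{d+1}2+y\,a(X,y)\Big)d\tau,\qquad dX=y\,J\,dW+y\,b(X,y)\,d\tau.
\end{equation}
Here $(w,W)$ is a Brownian motion in $\R\times\R^{d-1}$, $J$ is the injection $\theta\mapsto(0,\theta)$, and $a,b$ are smooth on the closure of $D$. Taking $\delta'$ small, we extend $a,b$ to smooth compactly supported functions on $\R^{2d}\times[0,\infty[$ with $|ya|\le1$. Then (\ref{f.model}) has a global solution, and
\begin{equation}\label{f.decay}
y_\tau\le y_0\,\exp(-w_\tau-\tau/2).
\end{equation}
In particular $\int_0^\infty(y+y^2)\,d\tau<\infty$, and $X_\tau$ has a limit $X_\infty$. The diffusion stays in $D$ until $\zeta$ exactly when this solution stays in $D$ forever. In that case $z_s$ converges to the point $(X_\infty,0)$ of $\N^+$.

\medskip
\ProofOf{Theorem \ref{th.B}} $(i)$ Let $\AA$ be the invariant event that $z_s$ converges to a point of $\N^+$. By Lemma \ref{le.trap} and the above, $\P_z(\AA)\to1$ as $z$ tends to any point of $\N^+$. By Lemma \ref{le.cluster}, $\limsup\P_{z_s}(\AA)=1$ on $\II$. So $\AA$ holds almost surely on $\II$, by (F3).

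\smallskip
$(ii)$ and $(iii)$. Start (\ref{f.model}) from independent Gaussian variables $X_0,r_0$, and call $\P$ its law. Let $\Q$ be the law obtained with $a$ replaced by $0$. By (\ref{f.decay}), $\int_0^\infty y^2a^2\,d\tau$ is almost surely finite under both. Hence $\P$ and $\Q$ are equivalent on the whole time axis, by Girsanov's theorem.

Under $\Q$, the pair $\omega=(r,W)$ is a Brownian motion with constant drift, independent of $X_0$. The $\sigma$-fields $\FF^\tau=\sigma(r_{\tau'},\,W_{\tau'}-W_\tau\,;\,\tau'\ge\tau)$ have trivial intersection, like the tail of any Brownian motion. For $\tau'\ge\tau$ put $N_{\tau'}=\int_\tau^{\tau'}yJ\,dW$. The process $Y=X-N$ solves the ordinary differential equation
$$Y'=y\,b(Y+N,y).$$
Its right side and the $Y$-derivative of it are bounded by the integrable function $Cy$, and $N$ converges. So $X_\tau\mapsto X_{\tau'}$ is an $\FF^\tau$-measurable $C^1$ diffeomorphism of $\R^{2d}$, including for $\tau'=\infty$. Thus Lemma \ref{le.tail} applies.

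It shows that $X_\infty$ has a density, and that $\limsup_{\tau\to\infty}(h1_D)(X_\tau,y_\tau)=F_D(X_\infty)$ almost surely, for some bounded Borel $F_D$. Both facts hold under $\P$ as well. Let $B$ be a null set. The two events
$$\{z_s\in D\ \forall s<\zeta,\ \Lambda\in B\},\qquad\{z_s\in D\ \forall s<\zeta,\ \lim h(z_s)\ne F_D(\Lambda)\}$$
are therefore $\P_z$-negligible for $\mu$-almost every $z$, and then for every $z$, by Lemma \ref{le.ae}.

Cover $\N^+$ by the bases $B_i$ of countably many caps $D_i$. On $\{\Lambda\in B_i\}$ the path stays in $D_i$ from some rational time on. The Markov property gives the ``only if'' part of $(ii)$. It also gives $(iii)$, with $F=F_{D_i}$ on $B_i\setminus\bigcup_{j<i}B_j$.

Now let $B$ be a subset of positive measure of the base of $D$. Work under ${\rm Leb}\otimes{\rm law}(\omega)$, which is equivalent to the law of $(X_\infty,\omega)$. We have
$$|X_\tau-X_\infty|\le\Big|\int_\tau^\infty yJ\,dW\Big|+C\int_0^\infty y\,d\tau'.$$
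The right side and $y_\tau$ are proportional to $y_0$, which is independent of $(w,W)$ and can be arbitrarily small. So for each value of $X_\infty$ in $B$, the whole path lies in $D$ with positive probability. Hence $\P_z(\II,\Lambda\in B)>0$ for some $z$, which completes $(ii)$.

\smallskip
$(iv)$ Let $z$ tend to the centre of $D$. With probability tending to $1$ the path stays in $D$, and then
$$\rr^2\EE(z)\,\zeta=\int_0^\infty\frac{\Phi(X_0,y_0)}{\Phi(X_\tau,y_\tau)}\,\exp\Big(-2w_\tau-(d+1)\tau-2\int_0^\tau ya\,d\tau'\Big)\,d\tau.$$
By (\ref{f.decay}), the quantities $\sup y_\tau$, $\sup|X_\tau-X_0|$ and $\int_0^\infty|ya|\,d\tau$ tend to $0$ in probability. We conclude by Dufresne's identity [Df]: for $k>0$, the integral $\int_0^\infty e^{-2(w_\tau+k\tau)}d\tau$ has the law of $1/(2\Gamma)$, with $\Gamma$ a Gamma variable of parameter $k$. \fin

\subsection{Almost sure explosion}

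\begin{cor}\label{co.Godel}
Suppose that $\EE>0$, that $\N^+=\N$, and that the isometries preserving the time orientation act cocompactly on $\M$. Then $\P_z(\II)=1$ for every $z$, and the Poisson boundary of the $\EE$-diffusion is $\N$. This applies to G\"odel's universe and to Einstein's static universe.
\end{cor}
\Proof The function $z\mapsto\P_z(\II)$ is continuous by (F1), positive by Theorem \ref{th.A}, and invariant under these isometries. It tends to $1$ at $\N$ by Lemma \ref{le.trap}. So it has a positive lower bound, and (F3) forces $\II$ almost surely. Theorem \ref{th.B} then gives the boundary.

Both examples are homogeneous. In each of them $\EE=a\,g(u,V)^2+b$, where $V$ is the velocity of the matter, and $a,b$ are constants with $a>0$ and $a+b>0$ (see [H-E]). \fin

\begin{rem}{\rm
Both of these space-times are geodesically complete. Note also that Theorems \ref{th.A} and \ref{th.B} use only that $T$ is a smooth symmetric tensor, non-negative on timelike vectors, which agrees with $\Ric$ on null vectors. They remain valid with a cosmological constant, as in the convention of [B-F] for G\"odel's universe.
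}\end{rem}

\section{Einstein-de Sitter-like manifolds}

\subsection{Poisson boundary of the three curvature diffusions}

Let $\M=\,]0,\infty[\,\times\R^3$, with metric $dt^2-t^{2c}|dx|^2$ and $c>0$. Here $\N^+=\N$. Set $p=t^c\dot x$, so that $\g=\dot t=\sqrt{1+|p|^2}$. We use $t$ as the clock. By Sections 5.1 and 6.3 of [F-LJ2], each of the three diffusions has a generator of the form
\begin{equation}\label{f.G}
\GG=\p_t+t^{-c}\,\frac p\g\cdot\p_x-\frac ct\,p\cdot\p_p+\frac1{t^2}\Big({\textstyle\frac12}\,a(p):\p_p^2+\beta(p)\cdot\p_p\Big),
\end{equation}
where $a,\beta$ are smooth, $a$ is positive definite, and $a(0)=A\,{\rm Id}$. Explicitly:

\smallskip\noindent
- For the $R$-diffusion ($c>1/2$), $\Xi=A\,t^{-2}$ with $A=6c(2c-1)\rr^2$.

\noindent
- For the $\EE$-diffusion ($c>0$), $\Xi=(A+A'|p|^2)\,t^{-2}$ with $A=3c^2\rr^2$ and $A'=2c\rr^2$.

\noindent
- For the sectional diffusion ($c<1$), $a=c\rr^2\big((\g^2-c)\,{\rm Id}-c\,p\otimes p\big)/\g$ and $A=c(1-c)\rr^2$.

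\smallskip\noindent
In the first two cases $a=t^2\,\Xi\,({\rm Id}+p\otimes p)/\g$. We leave aside the degenerate cases $A=0$, namely $c=1/2$ for the $R$-diffusion and $c=1$ for the sectional one. Since $a$ is positive definite, (F1) holds for the sectional diffusion too.

Let $\SS$ be the event that $t$ tends to infinity along the path. If $t$ stays bounded, then $x$ converges, so $\SS$ is the complement of $\II$.

\begin{theo}\label{th.C}
The following holds from every initial condition.

$(i)$ We have $\P(\SS)=1$ for the $R$-diffusion and the sectional diffusion, and $0<\P(\SS)<1$ for the $\EE$-diffusion. Almost surely on $\SS$, $\dot t\to1$.

$(ii)$ Almost surely on $\SS$: if $c<1/2$, the momentum $P=t^cp$ has a limit $P_\infty\in\R^3$; if $c>1/2$, then $x$ has a limit $x_\infty\in\R^3$, and
$$\limsup_{t\to\infty}\frac{t\,(\dot t^{\,2}-1)}{\log\log t}=\frac{2A}{2c-1}\,.$$

$(iii)$ Set $(\mathfrak B_c,\Lambda')=(\R^3,x_\infty)$ if $c>1/2$, and $(\mathfrak B_c,\Lambda')=(\R^3,P_\infty)$ if $c<1/2$. Let $\mathfrak B_{1/2}$ be a single point, with $\Lambda'$ constant. The Poisson boundary of the $R$-diffusion and of the sectional diffusion is $\mathfrak B_c$, with exit point $\Lambda'$. That of the $\EE$-diffusion is the disjoint union $\N\sqcup\mathfrak B_c$, with exit point $\Lambda$ on $\II$ and $\Lambda'$ on $\SS$.
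\end{theo}

For the $R$-diffusion, part $(i)$ and the convergence of $x$ are due to [F-LJ2]. For the $\EE$-diffusion, the new point in $(i)$ is that $\dot t\to\infty$ forces an inner explosion.

\subsection{Behaviour of the velocity}

\ProofOf{Theorem \ref{th.C}$(i)$} For the $R$-diffusion and the sectional diffusion,
$$\GG\g=-\frac ct\,(\g-\g^{-1})+\frac{3A}{2t^2}\,.$$
So $\g+3A/(2t)$ is a non-negative local supermartingale. It follows that there is no explosion, that $\g$ converges, and that $\int^\infty(\g-\g^{-1})\,dt/t<\infty$. Hence $\g\to1$.

For the $\EE$-diffusion, Lemma 5.3.1 of [F-LJ2] states that almost surely either $\zeta=\infty$ and $\g\to1$, or $\g\to\infty$. The first case has positive probability, by Proposition 5.3.2 there. We have $\P(\II)>0$ by Theorem \ref{th.A}. It remains to exclude that $t$ and $\g$ both tend to infinity.

Put $\lambda=t/\g$ and $q=A+A'(\g^2-1)$. In the clock $\log t$, by (\ref{f.vert}), the process $\lambda$ has drift $\big(1+c(1-\g^{-2})\big)\lambda-m$ and quadratic variation rate $n\lambda$, where
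$$m={\textstyle\frac12}\,q\,(\g^{-2}+2\g^{-4})+A'(1-\g^{-2}),\qquad n=q\,(\g^2-1)\,\g^{-4}.$$
On $\{\g\ge2\}$, both $m$ and $n$ lie between two positive constants. Choose $\kappa$ such that $\kappa n\ge2(1+c)$ there, and set
$$f=\log t-\log(1+\lambda)-Ke^{-\kappa\lambda}.$$
This function is bounded below for $t\ge t_0$, since $t/(1+\lambda)=(t^{-1}+\g^{-1})^{-1}$. On $\{\g\ge2\}$, It\^o's formula gives
$$t\,\GG f\le-\frac{3c}4+\frac C{1+\lambda}-K\kappa\,m\,e^{-\kappa\lambda}\le-\frac c2\,,$$
provided $K$ is large. So $\log t$, stopped when the path leaves $\{\g>2\}$ or at $\zeta$, has finite mean. By the Markov property, almost surely the path does not remain eventually in $\{\g>2\}$ while $t\to\infty$. \fin

\ProofOf{Theorem \ref{th.C}$(ii)$} With $\sigma=a^{1/2}$, we have
\begin{equation}\label{f.P}
dP=t^{c-1}\sigma(t^{-c}P)\,dW+t^{c-2}\beta(t^{-c}P)\,dt,
\end{equation}
and $t^{-c}P=p\to0$ on $\SS$. If $c<1/2$, the bracket and the drift converge, and so does $P$.

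If $c>1/2$, the drift contributes $o(t^{c-1/2})$. The component of the martingale part along any unit vector has bracket equivalent to $A\,t^{2c-1}/(2c-1)$. The law of the iterated logarithm, applied along a countable dense set of unit vectors, gives the stated upper limit of $t|p|^2/\log\log t$. Then $|dx/dt|\le t^{-c}|p|=O(t^{-c-1/2}\sqrt{\log\log t}\,)$ is integrable. \fin

\subsection{Harmonic functions along the surviving paths}

We need the following H\"older estimate of Golse, Imbert, Mouhot and Vasseur ([G-I-M-V], Theorem 3 of the arXiv version). Let $f$ be a bounded solution of
$$\p_sf+V\cdot\p_xf={\rm div}_V(\hat a\,\p_Vf)+\hat b\cdot\p_Vf\quad\hbox{in }\{-1<s\le0,\ |x|<1,\ |V|<1\},$$
with measurable coefficients such that $K^{-1}{\rm Id}\le\hat a\le K\,{\rm Id}$ and $|\hat b|\le K$. Then, on $\{-\frac14<s\le0,\ |x|<\frac18,\ |V|<\frac12\}$, $f$ has $\alpha$-H\"older norm at most $C\|f\|_\infty$, where $\alpha>0$ and $C$ depend only on $K$ and the dimension.

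\begin{lem}\label{le.x}
Let $c\le1/2$, let $h$ be harmonic, and let $x'\in\R^3$. As $t_1\to\infty$,
$$h(t_1,x+x',p)-h(t_1,x,p)\longrightarrow0,$$
uniformly in $x$ and in $|p|\le(\log t_1)^{-1/2}$.
\end{lem}
\Proof Set $v=p/\g$, $V=t^cv$ and $d\tau=t^{-2c}dt$. The equation $\GG h=0$ becomes
$$\p_\tau h+V\cdot\p_xh+{\textstyle\frac12}\,t^{4c-2}a_1(v):\p_V^2h+\big(c\,t^{3c-1}|v|^2v+t^{3c-2}\beta_1(v)\big)\cdot\p_Vh=0,$$
where $a_1,\beta_1$ are smooth on the open unit ball and $a_1$ is positive definite. Let $(x^0,V^0)$ be the geodesic through $(t_1,x,p)$. It solves $dx^0/d\tau=V^0$ and $dV^0/d\tau=c\,t^{3c-1}|v^0|^2v^0$, and $|v^0|$ is non-increasing.

Consider the interval $t\in[t_1,2t_1]$ if $c<1/2$, and $t\in[t_1,t_1^2]$ if $c=1/2$. Its length in the clock $\tau$ is $l\asymp t_1^{1-2c}$ in the first case, and $l=\log t_1$ in the second. Put $m=t_1^{2c-1}\sqrt l$, and change variables by
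$$\tau=\tau(t_1)-l\,s,\qquad x=x^0(\tau)-lm\,\hat x,\qquad V=V^0(\tau)+m\hat V.$$
On $\{-1<s\le0,\ |\hat x|<1,\ |\hat V|<1\}$ we obtain
$$\p_sh+\hat V\cdot\p_{\hat x}h={\textstyle\frac12}\,(t/t_1)^{4c-2}a_1(v):\p_{\hat V}^2h+\hat b\cdot\p_{\hat V}h,$$
with
$$\hat b=\frac lm\Big(c\,t^{3c-1}\big(|v|^2v-|v^0|^2v^0\big)+t^{3c-2}\beta_1(v)\Big).$$
On this domain $|v-v^0|\le t^{-c}m\le C(\log t_1/t_1)^{1/2}$, so that $|v|^2\le C/\log t_1$. Therefore
$$|\hat b|\le C\,\frac{l\,t^{2c-1}}{\log t_1}+C\,\frac lm\,t^{3c-2}\le C.$$
The diffusion matrix is uniformly elliptic, and its $\hat V$-derivatives are $O(t^{-c}m)$. We can thus put the equation in divergence form, with bounds independent of large $t_1$. The H\"older estimate bounds the increment of $h$ by $C\|h\|_\infty(|x'|/lm)^\alpha$. Finally $lm$ is of order $t_1^{1/2-c}$ if $c<1/2$, and equals $(\log t_1)^{3/2}$ if $c=1/2$, so it tends to infinity. \fin

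\ProofOf{Theorem \ref{th.C}$(iii)$} The event $\II$ is covered by Theorem \ref{th.B}. We must show that on $\SS$ the limit of a harmonic function $h$ is a fixed function of $\Lambda'$, and identify the null sets of $\Lambda'$.

\smallskip\noindent
\emph{Truncation.} Modify $\sigma$ and $\beta$ outside $\{|p|\le1\}$, so that they stay smooth, $\sigma$ stays positive definite and is constant at infinity, and $\beta$ has compact support. For the resulting process $\tilde z$, the drift of $|p|^2$ is at most $-2c|p|^2/t+C/t^2$. Hence $p\to0$ almost surely, as in the proof of $(i)$, and for large $t$
\begin{equation}\label{f.mom}
\E|p_t|^2\le C\,t^{-\min(2c,1)}\log t.
\end{equation}
Started from the same point, the two processes coincide as long as $|p|\le1$. The truncated process eventually stays in this region, and so does the true one on $\SS$. Consequently $Z=\lim h(\tilde z_t)$ and $\Lambda'$ exist almost surely for $\tilde z$. By the Markov property at integer times, it suffices to prove both assertions for $\tilde z$. Set $\tilde h(z)=\E_z[Z]$, so that $Z=\lim\tilde h(\tilde z_t)$.

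\smallskip\noindent
\emph{For $c\le1/2$, $\tilde h$ does not depend on $x$.} The dynamics commutes with space translations. So $\tilde h(t,x+x',p)-\tilde h(t,x,p)$ is the limit, as $t_1\to\infty$, of
$$\E\big[h(t_1,x_{t_1}+x',p_{t_1})-h(t_1,x_{t_1},p_{t_1})\big].$$
This limit is $0$, by Lemma \ref{le.x} and (\ref{f.mom}).

\smallskip\noindent
\emph{For $c\ge1/2$, the tail $\sigma$-field of $(P_t)$ is trivial.} Let $k$ be a bounded Borel function with $k(t_0,P)=\E_{t_0,P}[k(t_1,P_{t_1})]$ for all $t_0<t_1$. The coefficients of (\ref{f.P}) have $P$-derivatives $O(t^{-1})$ and $O(t^{-2})$ respectively. By Gronwall's lemma, the derivative $J_t$ of the flow started at $t_0$ satisfies $\sup_t\E|J_t|^2<\infty$. Put $I=\int_{t_0}^{t_1}t^{2c-2}dt$. The Bismut-Elworthy-Li formula [E-L] reads
$$\p_Pk(t_0,P)=\frac1I\;\E\Big[k(t_1,P_{t_1})\int_{t_0}^{t_1}t^{c-1}\big(\sigma(p_t)^{-1}J_t\big)^{\!\top}dW_t\Big].$$
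Thus $|\p_Pk(t_0,P)|\le C\|k\|_\infty I^{-1/2}$, which tends to $0$ as $t_1\to\infty$. So $k$ is constant, and the tail is trivial under any initial law.

\smallskip\noindent
\emph{Conclusion.} If $c=1/2$, the last two steps show that $\tilde h$ is constant, and so is $Z$. In the other cases, start $\tilde z$ at time $1$ from independent Gaussian variables $x_1,p_1$.

If $c>1/2$, apply Lemma \ref{le.tail} with $X=x$, $\omega=(P_t)_{t\ge1}$ and $\FF^t=\sigma(P_{t'};t'\ge t)$. The maps $\f_t$ are translations.

If $c<1/2$, then $Z$ is a tail variable of $(P_t)$. The clock $1-t^{2c-1}$ turns (\ref{f.P}) into an equation on $[0,1]$ whose coefficients are bounded together with all their $P$-derivatives. Such an equation generates a flow of diffeomorphisms on the closed interval (see [K]). Apply Lemma \ref{le.tail} with $X=P$, $\omega=W$, and $\FF^t$ generated by the increments of $W$ after time $t$.

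In both cases $\Lambda'$ has a law equivalent to Lebesgue measure, and $Z=F(\Lambda')$ almost surely, for some bounded Borel $F$. At each time $t\ge1$, the pair $(x_t,p_t)$ has a positive density, being the image of $(x_1,p_1)$ by an independent diffeomorphism. Hence, from almost every starting point at time $t$, we have $Z=F(\Lambda')$, and $\Lambda'$ avoids a given null set. By H\"ormander's theorem, the process started at an earlier time from an arbitrary point has an absolutely continuous law at time $t$. Both properties therefore hold from every starting point. \fin

\section{References}

\begin{list}{}{\leftmargin=1cm \itemindent=-1cm \itemsep=2pt}
\item {\bf [A]} Angst J. {\it Asymptotic behavior of a relativistic diffusion in Robertson-Walker space-times.} Ann. I.H.P. Probab. Stat. 52, 2016. arXiv:1405.0142.

\item {\bf [A-T1]} Angst J., Tardif C. {\it D\'evissage of a Poisson boundary under equivariance and regularity conditions.} S\'eminaire de Probabilit\'es XLVIII, Springer, 2016. arXiv:1311.4428.

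\item {\bf [A-T2]} Angst J., Tardif C. {\it On the Poisson boundary of the relativistic Brownian motion.} Ann. I.H.P. Probab. Stat. 56, 2020. arXiv:1812.11250.

\item {\bf [B1]} Bailleul I. {\it Poisson boundary of a relativistic diffusion.} Probab. Theory Related Fields 141, 283-329, 2008.

\item {\bf [B2]} Bailleul I. {\it A probabilistic view on singularities.} J. Math. Phys. 52, 2011. arXiv:1009.4865.

\item {\bf [B-F]} Bailleul I., Franchi J. {\it Nonexplosion criteria for relativistic diffusions.} Ann. Probab. 40, 2168-2196, 2012.

\item {\bf [Df]} Dufresne D. {\it The distribution of a perpetuity, with applications to risk theory and pension funding.} Scand. Actuar. J., 39-79, 1990.

\item {\bf [Du]} Dudley R.M. {\it Lorentz-invariant Markov processes in relativistic phase space.} Arkiv f\"or Matematik 6, 241-268, 1965.

\item {\bf [E-L]} Elworthy K.D., Li X.-M. {\it Formulae for the derivatives of heat semigroups.} J. Funct. Anal. 125, 252-286, 1994.

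\item {\bf [F-LJ1]} Franchi J., Le Jan Y. {\it Relativistic diffusions and Schwarzschild geometry.} Comm. Pure Appl. Math. 60, 187-251, 2007.

\item {\bf [F-LJ2]} Franchi J., Le Jan Y. {\it Curvature diffusions in general relativity.} Comm. Math. Phys. 307, 351-382, 2011. arXiv:1003.3849. Statement numbers refer to the version of March 2011.

\item {\bf [G-I-M-V]} Golse F., Imbert C., Mouhot C., Vasseur A.F. {\it Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation.} Ann. Sc. Norm. Super. Pisa 19, 253-295, 2019. arXiv:1607.08068.

\item {\bf [H-E]} Hawking S.W., Ellis G.F.R. {\it The large scale structure of space-time.} Cambridge University Press, 1973.

\item {\bf [I-W]} Ikeda N., Watanabe S. {\it Stochastic differential equations and diffusion processes.} North-Holland Kodansha, 1981.

\item {\bf [K]} Kunita H. {\it Stochastic flows and stochastic differential equations.} Cambridge University Press, 1990.
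\end{list}

\medskip\noindent
\underline{A.M.S. Classification}: Primary 58J65, secondary 60J50, 60J60, 53C50, 83C10.

\smallskip\noindent
\underline{Key Words}: Relativistic diffusion, Explosion, Poisson boundary, Weak energy condition, G\"odel's universe, Einstein-de Sitter universe.

\end{document}
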